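\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}
\title{Binding Energies and the Evolution\\ of the EMC Effect in Light Nuclei}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The dependence of the EMC effect on the nucleus is derived through
next-to-leading order in the effective field theory of light nuclei,
without the impulse approximation. We show that Fermi motion, binding,
off-shell effects and three-nucleon correlations together add one term to
the known two-nucleon factorization, and that its coefficient is the
measured binding energy. The structure function of $^4$He then becomes a
linear combination of one-, two- and three-nucleon functions, with
coefficients fixed by derivatives of its binding energy. At $x>2$ the
leading-order ratio $F_2^{^4{\rm He}}/F_2^{A=3}$ is three quarters of the
slope of the Tjon line.
\end{abstract}

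The ratio $r^A(x)=F_2^A/F_2^{\rm D}$ of the structure functions per nucleon
of a nucleus and of the deuteron differs from unity~\cite{emc}. For $A>4$
the size of the deviation depends on the nucleus, while its shape hardly
does~\cite{gomez}. Burov, Molochkov and Smirnov~\cite{bms} argued that the
shape is formed at $A\le4$. They expressed $F_2^A$ for $A=3,4$ through the
structure functions of the nuclear fragments, and found that the cross-over
points of $r^A(x)$ move with $A$. Their calculation omits interaction
currents and the breakup continuum, and needs phenomenological momentum
distributions.

These nuclei have since been measured~\cite{seely,marathon}. They have also
been calculated with realistic spectral functions and a fitted off-shell
correction~\cite{kp}, and in light-front dynamics~\cite{lf}. The size of the
effect has been correlated with the short-range correlation factor
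$a_2$~\cite{wein}, the binding energy~\cite{wang}, the removal
energy~\cite{benhar}, and the kinetic energy or local density~\cite{sharda}.
The data do not single out one of these variables. The closest
model-independent result is that of Chen and Detmold~\cite{cd} and of Chen,
Detmold, Lynn and Schwenk~\cite{cdls}. They showed in effective field theory
(EFT) that, at leading order, the nuclear modification is a two-nucleon
matrix element times a universal function of $x$. Fermi motion and
three-nucleon operators are dropped there, and the shape cannot evolve.

In this Letter we obtain the next order. Let
$\Delta_A(x)=A\,[F_2^A(x)-F_2^{\rm N}(x)]$, where
$F_2^{\rm N}=(F_2^{\rm p}+F_2^{\rm n})/2$. Our main result is
\begin{equation}
\Delta_A(x)=C_t^A\,U_t(x)+C_s^A\,U_s(x)+B_A\,W(x)+O(\epsilon^3).
\label{main}
\end{equation}
Here $B_A$ is the binding energy, and $C^A_i=\partial B_A/\partial\gamma_i$
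are the two-nucleon contacts, with $\gamma_t$ and $\gamma_s$ the pole momenta
of the $^3S_1$ and $^1S_0$ amplitudes. The functions $U_t$, $U_s$ and $W$ are
the same for all nuclei. The expansion parameter is $\epsilon=pR$, where
$p\sim(2mB_A/A)^{1/2}$, $m$ is the nucleon mass and $R$ is the range of the
nuclear force. The first two terms are $O(\epsilon)$ and contain the result
of Refs.~\cite{cd,cdls}. The third is $O(\epsilon^2)$ and is new. One might
expect the kinetic energy, the removal energy and the three-nucleon contact
to enter at this order as further inputs. Equation~(\ref{main}) says that
none of them is needed.

The tools come from other problems. Contacts and their relation to energy
derivatives were introduced for cold atoms~\cite{tan,bkp} and carried over to
nuclei~\cite{wbb,yulong}. Differentiation of nuclear energies through the
parameters of pionless EFT was used for the quark-mass dependence in
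Ref.~\cite{blp}. To our knowledge neither Eq.~(\ref{main}) nor the relations
between structure functions derived from it have been given before.

We work at leading twist and fixed $Q^2$, with $x=Q^2/2m\nu$ for every
target. Electromagnetic effects and isospin breaking are switched off.
Targets are averaged over spin and over mirror partners, so that $A=3$ denotes
the mean of $^3$H and $^3$He. The derivation is an EFT power counting with two
premises. The first is that a QCD operator of size $\lesssim R$ can be matched
onto local nucleon operators with coefficients of natural size~\cite{cd}. The
second is the established structure of pionless EFT at
$|\gamma_i|\lesssim p\ll1/R$: the leading order is renormalized by two
two-nucleon couplings and one three-nucleon coupling~\cite{bhk,phm}, and all
other interactions are suppressed by at least one power of
$\epsilon$~\cite{konig,bazak}.

Consider the light-ray operator, with the gauge link understood,
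\begin{equation}
O(z)=\int d^3r\sum_f e_f^2\,
\bar\psi_f\!\left(r+\tfrac{z}{2}n\right)n\!\cdot\!\gamma\;
\psi_f\!\left(r-\tfrac{z}{2}n\right),\qquad n^2=0,\quad n^0=1 .
\end{equation}
For a nucleus at rest with unit norm, the definition of the parton
distributions in the DIS scheme gives
\begin{equation}
\frac{1}{2i}\langle A|O(z)-O(-z)|A\rangle
=\int_0^\infty\frac{dx}{x}\,A F_2^A(x)\sin(mzx).
\end{equation}
Take a smooth weight $w(x)$ and write
$xw(x)=\int dz\,\tilde w(z)\sin(mzx)$. Then
\begin{equation}
\int dx\,w(x)\,AF_2^A(x)=\langle A|O_w|A\rangle,\qquad
O_w=\frac1{2i}\int dz\,\tilde w(z)\,[O(z)-O(-z)] .
\end{equation}
The operator $O_w$ does not depend on the target. If $w$ varies on a scale
$\delta x$, its size is $1/(m\,\delta x)$. It can therefore be matched
locally when $\delta x\gtrsim1/(mR)\approx0.15$. All equalities between
functions of $x$ below hold after averaging with such weights. They do not
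describe shadowing, or the fine structure near $x=1$ and $x=2$.

With a cutoff of order $1/R$, the nuclear Hamiltonian is
\begin{equation}
H=T+\sum_k g_kV_k ,\qquad T=\sum_{a=1}^A\frac{{\bf p}_a^2}{2m}.
\end{equation}
The $V_k$ are all the local interactions allowed by the symmetries. They begin
with the $S$-wave pair operators $V_t$ and $V_s$ and the three-nucleon
operator $V_3$. Only one $V_3$ without derivatives exists, because three
nucleons at a point have spin and isospin $1/2$.

After the spin and mirror averages, only the isoscalar, rotationally invariant
and $P$- and $T$-even part of $O_w$ contributes. Time derivatives can be
removed by the equations of motion~\cite{eom}, which turns off-shell terms into
other local operators~\cite{cdls}. The matching therefore has the form
\begin{equation}
O_w\to a_0\hat A+a_TT+\sum_k a_kV_k+O' ,
\label{match}
\end{equation}
where $\hat A$ counts nucleons and $a_0=\int dx\,wF_2^{\rm N}$. The term $O'$
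collects the remaining operators, which are absent from $H$ because they
violate Galilean invariance. Their cutoff-induced mixing with the other
operators is absorbed into $a_T$ and $a_k$. The coefficients are linear in $w$
and independent of the nucleus. They include meson currents and any change in
the internal structure of the nucleons.

The Hellmann--Feynman theorem, at fixed cutoff and bare couplings, gives
$\langle T\rangle=m\,\partial B_A/\partial m$ and
$\langle V_k\rangle=-\partial B_A/\partial g_k$. Hence
\begin{equation}
\int dx\,w(x)\,\Delta_A(x)={\cal D}B_A+\langle O'\rangle,\qquad
{\cal D}=a_T\,m\frac{\partial}{\partial m}
-\sum_k a_k\frac{\partial}{\partial g_k}.
\label{D}
\end{equation}
A single first-order differential operator ${\cal D}$ serves for all nuclei.
Since the states are exact eigenstates of $H$, every breakup channel is
included. From now on we leave $w$ implicit and regard ${\cal D}$ as a
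function of $x$.

To order the terms, let $\varrho$ be the hyperradius of $j$ nucleons. For
$R\ll\varrho\ll1/p$ the wave function in a given channel behaves as
$\varrho^{\lambda-(3j-5)/2}$, and the measure is $\varrho^{3j-4}d\varrho$. A
short-range operator that connects channels $\lambda$ and $\lambda'$, and
carries $l$ further powers of soft momenta, thus has a matrix element of order
\begin{equation}
\epsilon^{\,2+{\rm Re}(\lambda+\lambda')+l}.
\label{count}
\end{equation}
For a pair, $\lambda=-1/2$ in the resonant $S$ waves and $\lambda=L+1/2$ for
$L\ge1$. For three nucleons, $\lambda=\pm1.006\,i$ in the Efimov channel and
$\lambda\ge1.77$ in all the others~\cite{gries}. The resulting orders are as
follows.
\begin{center}
\begin{tabular}{lc}
\hline
Operator & Order\\
\hline
$S$-wave pair, $V_t$ and $V_s$ & $\epsilon$\\
One nucleon, two derivatives, $T$ & $\epsilon^2$\\
Three nucleons, Efimov channel, $V_3$ & $\epsilon^2$\\
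$S$-wave pair, two derivatives (relative or total) & $\epsilon^3$\\
Four nucleons & $\epsilon^3$\\
All other operators & beyond $\epsilon^3$\\
\hline
\end{tabular}
\end{center}
For $T$ the table gives the part that remains after mixing with $V_t$ and
$V_s$. The four-nucleon entry is the standard assignment~\cite{bazak}. Any
power above $\epsilon^2$ would leave our formulas unchanged apart from their
remainders. The largest operator in $O'$ is an $S$-wave pair with two powers
of its total momentum, so $\langle O'\rangle=O(\epsilon^3)$. Note that $V_3$
is as important as Fermi motion. A calculation that keeps one without the
other is incomplete at this order.

We now replace the bare couplings by physical parameters. These are
$\gamma_t$, $\gamma_s$, the three-body momentum scale $\kappa$, and lengths
$\ell_j\sim R$ that describe the effective ranges and all the higher
interactions. The operator $mH$ depends on $m$ only through the products
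$mg_k$, which these parameters replace. Dimensional analysis then gives
\begin{equation}
B_A=\frac{\kappa^2}{m}\,
\Phi_A\!\left(\frac{\gamma_t}{\kappa},\frac{\gamma_s}{\kappa},
\kappa\ell_j\right),
\label{scal}
\end{equation}
and the chain rule yields
\begin{equation}
{\cal D}B_A=\sum_{i=t,s}\frac{\partial B_A}{\partial\gamma_i}\,
\kappa\,{\cal D}\frac{\gamma_i}{\kappa}
+B_A\,{\cal D}\ln\frac{\kappa^2}{m}
+\sum_j\ell_j\frac{\partial B_A}{\partial\ell_j}\,{\cal D}\ln(\kappa\ell_j).
\label{chain}
\end{equation}
Natural coefficients in Eq.~(\ref{match}) mean that $R\,{\cal D}\gamma_i$,
${\cal D}\ln\kappa$, ${\cal D}\ln m$ and ${\cal D}\ln\ell_j$ are all at most of
order $mR^2$. We also have $\partial B_A/\partial\gamma_i\sim p/m$ and
$B_A\sim p^2/m$, while the second premise gives
$\ell_j\,\partial B_A/\partial\ell_j=O(\epsilon B_A)$. The three terms of
Eq.~(\ref{chain}) are therefore of order $\epsilon$, $\epsilon^2$ and
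$\epsilon^3$. Together with Eq.~(\ref{D}) this establishes Eq.~(\ref{main}),
with
\begin{equation}
U_i=\kappa\,{\cal D}\frac{\gamma_i}{\kappa},\qquad
W={\cal D}\ln\frac{\kappa^2}{m}.
\label{UW}
\end{equation}
The contacts in Eq.~(\ref{main}) are those of the physical nucleus, with their
range corrections. The same derivation applies to gluons and to the isoscalar
part of each quark distribution, with the same nuclear coefficients.

As a check, take the deuteron, for which $B_{\rm D}=\gamma_t^2/m$,
$C_t=2\gamma_t/m$ and $C_s=0$. Equations~(\ref{main}) and (\ref{UW}) give
$\Delta_{\rm D}={\cal D}(\gamma_t^2/m)$. The three-body scale cancels, as it
must.

The total kinetic energy, the total removal energy (recoil included) and the
number of close pairs are themselves expectation values of the form
(\ref{match}). Each is therefore a combination of $C_t^A$, $C_s^A$ and $B_A$ at
this order. A scaling law in any one of them~\cite{benhar,sharda} is the
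special case of Eq.~(\ref{main}) in which the three functions have a common
shape.

We next express a nucleus through its fragments, as was the aim of
Ref.~\cite{bms}. Put $\eta_i=\gamma_i/\sqrt m$, so that $B_{\rm D}=\eta_t^2$.
By Eq.~(\ref{scal}), $B_A$ depends only on $\eta_t$, $\eta_s$,
$\kappa/\sqrt m$ and $\sqrt m\,\ell_j$. Since $B_3$ increases with $\kappa$,
we can use it as a variable in place of $\kappa/\sqrt m$. Apply the chain rule
in the new variables, and drop the variation of $\sqrt m\,\ell_j$ as before.
Equation~(\ref{D}) identifies ${\cal D}B_3$ with $\Delta_3$ and
${\cal D}B_{\rm D}$ with $\Delta_{\rm D}$. We obtain
\begin{equation}
\Delta_A(x)=\tau^A\Delta_3(x)-\beta_t^A\Delta_{\rm D}(x)
-\beta_s^A\Delta_s(x)+O(\epsilon^3),
\label{frag}
\end{equation}
where
\begin{equation}
\tau^A=\frac{\partial B_A}{\partial B_3},\qquad
\beta_i^A=-\frac{1}{2\eta_t}\frac{\partial B_A}{\partial\eta_i},\qquad
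\Delta_s=2\eta_t\,{\cal D}\eta_s .
\end{equation}
No convolution, momentum distribution or off-shell function appears. The
function $\Delta_s$ is the $^1S_0$ counterpart of $\Delta_{\rm D}$. It is a
property of two nucleons, but no target gives it directly.

For $^4$He, $\tau$ is the slope of the Tjon line~\cite{tjon}, the correlation
between $B_4$ and $B_3$ at fixed two-nucleon data. At zero range the
coefficients have a closed form. In the unitarity limit $B_4=\rho B_3$, with
$\rho=4.611$~\cite{deltuva,konig}. Exchange of spin and isospin interchanges
$\eta_t$ and $\eta_s$ and leaves $B_3$ and $B_4$ unchanged. To first order in
$\eta_i$, dimensional analysis therefore gives
\begin{equation}
B_4=\rho B_3-c\,(\eta_t+\eta_s)\sqrt{B_3},
\label{B4}
\end{equation}
with a constant $c$. The calculation of Ref.~\cite{konig} found that the first
order nearly reproduces the full zero-range result, and gave
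$B_4=29.5\pm8.7$~MeV. Differentiating Eq.~(\ref{B4}) and eliminating $c$, we
find
\begin{equation}
\tau=\frac12\left(\rho+\frac{B_4}{B_3}\right),\qquad
\beta_t=\beta_s\equiv\beta=\frac{\rho B_3-B_4}{2\eta_t(\eta_t+\eta_s)} .
\label{tb}
\end{equation}
We take $B_3=8.48$~MeV, $\eta_t^2=2.224$~MeV, and $\eta_s^2=0.068$~MeV with
$\eta_s<0$. We use $B_4=29.06$~MeV, the measured value plus a Coulomb energy
set equal to the $^3$H--$^3$He difference of 0.76~MeV. Then $\tau=4.02$ and
$\beta=2.74$.

Define $d=1-F_2^{\rm N}/F_2^{\rm D}$ and $d_s=\Delta_s/2F_2^{\rm D}$. Division
of Eq.~(\ref{frag}) by $4F_2^{\rm D}$ gives the step from $A=3$ to $A=4$:
\begin{align}
r^{A=4}-1&=\frac{3\tau}{4}\,(r^{A=3}-1)
+\left(\frac{3\tau}{4}-1-\frac\beta2\right)d-\frac\beta2\,d_s\nonumber\\
&\approx3.0\,(r^{A=3}-1)+0.65\,d-1.4\,d_s .
\label{he4}
\end{align}
No deep inelastic data enter these coefficients.

The zero-range values (\ref{tb}) have relative errors $O(\epsilon)$, so they
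do not exploit the full accuracy of Eq.~(\ref{frag}). With $R=1/m_\pi$ one has
$\epsilon\approx0.5$ for $A=3$ and $0.8$ for $A=4$, although the error usually
assigned to such results is about 30\%~\cite{konig}. The coefficient $\beta$ is
less certain than $\tau$. Replacing $\gamma_t$ by the inverse scattering
length, which is a range correction, raises $\beta$ to 4.6 and leaves $\tau$
unchanged.

To compare Eq.~(\ref{he4}) with data we consider two common hypotheses for the
singlet term. Dominance of deuteron-like pairs means $d_s=0$. Wigner symmetry,
adopted in Ref.~\cite{cdls} on large-$N_c$ grounds~\cite{ks}, means $d_s=d$.
In the EMC region the slopes of $r^A$ for $^3$He and $^3$H are
$-0.085\pm0.037$ and $-0.10\pm0.04$~\cite{marathon}, and we use
$-0.09\pm0.04$. The slope of $d$ is $-0.10\pm0.05$~\cite{bonus}. The predicted
slope for $^4$He is then $-0.34$ for $d_s=0$ and $-0.20$ for $d_s=d$, with an
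experimental error of $0.13$. The measured value is
$-0.20\pm0.03$~\cite{wein}.

Following Ref.~\cite{cdls}, one may also apply the matching to the
quasielastic plateau at $1<x<2$, where $d=1$ and $r^A=a_2$. From
$a_2(^3{\rm He})=2.13(4)$~\cite{fomin} and the $^3$H/$^3$He ratio
$0.854(10)$~\cite{li} we have $a_2(A{=}3)=1.97(4)$. The two hypotheses give
$a_2(^4{\rm He})=4.6$ and $3.2$, and the measured value
$3.60(10)$~\cite{fomin} lies between them. At the present accuracy both
comparisons are consistency checks only.

Equation~(\ref{main}) also determines how the pattern evolves. Impose Wigner
symmetry, $U_s=U_t\equiv U$, which neglects relative corrections of order
$1/N_c^2$ and $(\gamma_t-\gamma_s)R$. Then
$F_2^A-F_2^{\rm D}=c_AU+b_AW$, where $c_A$ and $b_A$ are the differences of
$(C_t^A+C_s^A)/A$ and of $B_A/A$ from their deuteron values. On the plateau,
denoted by a bar, the same equation reads
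$(a_2-1)\bar F_2^{\rm D}=c_A\bar U+b_A\bar W$. Elimination of $c_A$ gives
\begin{equation}
r^A(x)-1=(a_2-1)\,[u(x)+\xi_A\,v(x)],\qquad
\xi_A=\frac{B_A/A-B_{\rm D}/2}{a_2-1},
\label{shape}
\end{equation}
with $u=\bar F_2^{\rm D}U/(\bar UF_2^{\rm D})$ and
$v=(W-U\bar W/\bar U)/F_2^{\rm D}$. The first term is the linear EMC--SRC
relation~\cite{wein,cdls}, and the second is its correction. The shape,
including its cross-over points, depends on the nucleus only through the
measured number $\xi_A$.

The observed binding energies, with $a_2(^{12}{\rm C})=4.75(16)$~\cite{fomin},
give
\begin{equation}
\xi_{A=3}=1.63(7),\qquad \xi_{^4{\rm He}}=2.29(9),\qquad
\xi_{^{12}{\rm C}}=1.75(7)\quad{\rm MeV}.
\end{equation}
Removal of the Coulomb energy raises these by about 10\% or less. The
expansion is less secure for carbon. Still, the small spread shows why a
single shape works well. Moreover $A=3$ is already close to carbon, while
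$^4$He stands apart. Reference~\cite{bms} inferred this pattern from its
calculated cross-over points. Here it follows from measured quantities alone.

Two further relations involve no unknown function. The first is a sum rule.
For the total momentum of quarks and gluons, the operator in
Eq.~(\ref{match}) is $\hat A+H/m$ for states at rest. Thus
${\cal D}=m^{-1}(m\,\partial_m-\sum_kg_k\partial_{g_k})$. This leaves every
$mg_k$ fixed, and with them $\gamma_i$ and $\kappa$. For the momentum densities
summed over all partons, Eq.~(\ref{UW}) gives
\begin{equation}
\int dx\,U_t^{q+g}=\int dx\,U_s^{q+g}=0,\qquad \int dx\,W^{q+g}=-\frac1m .
\label{sum}
\end{equation}
Hence $W^{q+g}$ is not a linear combination of $U_t^{q+g}$ and $U_s^{q+g}$.
The new term cannot be absorbed into the old ones.

The second relation concerns $x>2$. Let $w$ vanish for $x<2+\delta x$. The
coefficients of the one- and two-nucleon operators in Eq.~(\ref{match}) are
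fixed by matching in the one- and two-nucleon sectors. Those states have
light-cone momentum at most $2m+O(p)$, so they contain no parton in the
support of $w$, and all these coefficients vanish. The leading term left is
${\cal D}=-a_3\,\partial/\partial g_3$, which changes $B_3$ and leaves the
two-nucleon data fixed. Therefore
\begin{equation}
\frac{F_2^A(x)}{F_2^{A=3}(x)}
=\frac3A\,\frac{\partial B_A}{\partial B_3}\,[1+O(\epsilon)],\qquad 2<x<3 .
\label{a3}
\end{equation}
In this region $W=2\Delta_3/(\kappa\,\partial B_3/\partial\kappa)$. Thus $W$
is more than the kinematic effect of rescaling $x$ by the nuclear
mass~\cite{fs}, which at this order is confined to $x\le1$.

For $^4$He, Eqs.~(\ref{tb}) and (\ref{a3}) give
\begin{equation}
\frac{F_2^{^4{\rm He}}}{F_2^{A=3}}
=\frac38\left(\rho+\frac{B_4}{B_3}\right)\approx3.0
\end{equation}
at zero range. Realistic forces, which include the range, have a Tjon slope
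near~5~\cite{nogga}, and Eq.~(\ref{a3}) then gives about 3.8. The ratio of
three-nucleon contacts per nucleon must equal the same derivative, so there is
an independent test. Weiss and Gandolfi~\cite{wg} extracted that ratio from
Monte Carlo three-body densities and found $3.8\pm0.3$. An estimate based on
successive pair correlations gives about 3.15~\cite{sargsian,wg}. The plateau
itself has not yet been established experimentally~\cite{outlook}.

In conclusion, the factorization of the EMC effect has been extended by one
order with no additional nuclear matrix element to compute. All the new terms
combine into one universal function multiplied by the binding energy. This
gives the correction (\ref{shape}) to the EMC--SRC relation. It also replaces
the convolution over fragments by the linear relation (\ref{frag}), which
includes interaction currents, off-shell effects and the continuum.

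The functions $U_t$, $U_s$ and $W$ are not calculated here, and the
numerical coefficients for $^4$He have only zero-range accuracy. Improving
those coefficients requires only the derivatives of $B_4$ with range
corrections included. Precise data on D, $^3$H, $^3$He and $^4$He would then
determine $\Delta_s$, given the free neutron structure function.
Equation~(\ref{frag}) would in turn predict the EMC effect of any other light
isoscalar nucleus from the derivatives of its binding energy.

\begin{thebibliography}{99}
\bibitem{emc} J.J.~Aubert et al., Phys. Lett. B 123, 275 (1983).
\bibitem{gomez} J.~Gomez et al., Phys. Rev. D 49, 4348 (1994).
\bibitem{bms} V.V.~Burov, A.V.~Molochkov and G.I.~Smirnov, \emph{Evolution of
the EMC Effect in Light Nuclei}, arXiv preprint (September 1998).
\bibitem{seely} J.~Seely et al., Phys. Rev. Lett. 103, 202301 (2009).
\bibitem{marathon} D.~Abrams et al., arXiv:2410.12099.
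\bibitem{kp} S.A.~Kulagin and R.~Petti, Phys. Rev. C 82, 054614 (2010).
\bibitem{lf} F.~Fornetti et al., Phys. Lett. B 851, 138587 (2024).
\bibitem{wein} L.B.~Weinstein et al., Phys. Rev. Lett. 106, 052301 (2011).
\bibitem{wang} R.~Wang and X.~Chen, arXiv:1406.7622.
\bibitem{benhar} O.~Benhar and A.~Lovato, arXiv:2602.23032.
\bibitem{sharda} A.~Sharda, J.~Arrington, N.~Fomin and D.~Gaskell,
arXiv:2612.23329.
\bibitem{cd} J.-W.~Chen and W.~Detmold, Phys. Lett. B 625, 165 (2005).
\bibitem{cdls} J.-W.~Chen, W.~Detmold, J.E.~Lynn and A.~Schwenk,
Phys. Rev. Lett. 119, 262502 (2017).
\bibitem{tan} S.~Tan, Ann. Phys. 323, 2952, 2971 and 2987 (2008).
\bibitem{bkp} E.~Braaten, D.~Kang and L.~Platter, Phys. Rev. Lett. 106, 153005
(2011); F.~Werner and Y.~Castin, Phys. Rev. A 86, 053633 (2012).
\bibitem{wbb} R.~Weiss, B.~Bazak and N.~Barnea, Phys. Rev. C 92, 054311 (2015).
\bibitem{yulong} J.~Yu and B.~Long, arXiv:2609.08437.
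\bibitem{blp} P.F.~Bedaque, T.~Luu and L.~Platter, Phys. Rev. C 83, 045803
(2011).
\bibitem{bhk} P.F.~Bedaque, H.-W.~Hammer and U.~van Kolck, Nucl. Phys. A 676,
357 (2000).
\bibitem{phm} L.~Platter, H.-W.~Hammer and U.-G.~Mei{\ss}ner, Phys. Lett. B
607, 254 (2005).
\bibitem{konig} S.~K\"onig, H.W.~Grie{\ss}hammer, H.-W.~Hammer and
U.~van Kolck, Phys. Rev. Lett. 118, 202501 (2017).
\bibitem{bazak} B.~Bazak et al., Phys. Rev. Lett. 122, 143001 (2019);
F.~Wu, X.~Lin, U.~van Kolck and S.~K\"onig, arXiv:2606.00854.
\bibitem{eom} H.D.~Politzer, Nucl. Phys. B 172, 349 (1980); C.~Arzt,
Phys. Lett. B 342, 189 (1995).
\bibitem{gries} H.W.~Grie{\ss}hammer, Nucl. Phys. A 760, 110 (2005);
F.~Werner and Y.~Castin, Phys. Rev. Lett. 97, 150401 (2006).
\bibitem{tjon} J.A.~Tjon, Phys. Lett. B 56, 217 (1975).
\bibitem{deltuva} A.~Deltuva, Phys. Rev. A 82, 040701 (2010).
\bibitem{ks} D.B.~Kaplan and M.J.~Savage, Phys. Lett. B 365, 244 (1996).
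\bibitem{bonus} K.A.~Griffioen et al., Phys. Rev. C 92, 015211 (2015).
\bibitem{fomin} N.~Fomin et al., Phys. Rev. Lett. 108, 092502 (2012);
O.~Hen, E.~Piasetzky and L.B.~Weinstein, Phys. Rev. C 85, 047301 (2012).
\bibitem{li} S.~Li et al., Nature 609, 41 (2022).
\bibitem{fs} L.~Frankfurt and M.~Strikman, arXiv:1203.5278.
\bibitem{nogga} A.~Nogga, S.K.~Bogner and A.~Schwenk, Phys. Rev. C 70, 061002
(2004); E.~Hiyama and M.~Kamimura, arXiv:1203.3130.
\bibitem{wg} R.~Weiss and S.~Gandolfi, Phys. Rev. C 108, L021301 (2023).
\bibitem{sargsian} M.M.~Sargsian, D.B.~Day, L.L.~Frankfurt and M.I.~Strikman,
Phys. Rev. C 100, 044320 (2019).
\bibitem{outlook} Z.~Ye et al., Phys. Rev. C 97, 065204 (2018);
N.~Fomin et al., arXiv:2601.09568.
\end{thebibliography}
\end{document}
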